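\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\CP}{{\mathbb{CP}^1}}
\newcommand{\RP}{{\mathbb{RP}^1}}
\newcommand{\U}{{\mathcal U}}

\begin{document}

\title[Complements of discriminants of bimodal triple points]{Complements of discriminants of bimodal real triple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local components of complements of discriminant varieties are counted for all bimodal real function singularities of corank 2 with non-zero cubic part: $J_{3,i}$ $(i\ge 0)$, $E_{18}$, $E_{19}$ and $E_{20}$. For $J_{3,0}$ and $E_{18}$ the answer depends on the moduli. The calculation rests on a combinatorial description of the components which holds for triple points of any modality.
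\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a real function singularity with finite Milnor number. The \emph{discriminant} $\Sigma$ of its versal deformation consists of the parameter values for which the real zero set of the perturbed function is singular. We count the components into which $\Sigma$ cuts a small ball around the origin. Their number does not change when a non-degenerate quadratic form in new variables is added to $f$.

A germ $f(x,y)$ is a \emph{triple point} if its 2-jet vanishes and its 3-jet does not. In Arnold's classification \cite{AVGZ} these are the classes $D_\mu$ and the classes $J_{k,i}$, $E_{6k}$, $E_{6k+1}$, $E_{6k+2}$ of modality $k-1$. All bimodal real triple points are listed in Table \ref{t1}. There $\mathbf a=a_0+a_1y$, the dots stand for terms of higher weight, and
\begin{equation}\label{A}
A(k)=\frac{k^4+38k^3+383k^2+1114k}{24}+66 .
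\end{equation}

\begin{table}[h]
\begin{tabular}{|l|l|l|c|}
\hline
Class & Normal form & Condition & \# of components\\
\hline
$J_{3,0}$ & $x^3+\alpha xy^6+\beta y^9+\dots$, & $\alpha\le 0$ & 66\\
 & $4\alpha^3+27\beta^2>0$ & $\alpha>0,\ \beta\ne0$ & 64\\
 & & $\alpha>0,\ \beta=0$ & 65\\
\hline
$J_{3,0}$ & $x^3+\alpha xy^6+\beta y^9+\dots$, & $\beta\ne0$ & 164\\
 & $4\alpha^3+27\beta^2<0$ & $\beta=0$ & 165\\
\hline
$J_{3,2k-1}$, $k\ge1$ & $x^3+x^2y^3+\mathbf a y^{2k+8}$ & $a_0\neq0$ & $A(k)+k+16$\\
\hline
$J_{3,2k}$, $k\ge1$ & $x^3+x^2y^3+\mathbf a y^{2k+9}$ & $a_0>0$ & $A(k)$\\
 & & $a_0<0$ & $A(k+1)+2k+34$\\
\hline
$\pm E_{18}$ & $x^3\pm y^{10}+\mathbf a xy^7$ & $a_0\ne0$ & 127\\
 & & $a_0=0$ & 128\\
\hline
$E_{19}$ & $x^3+xy^7+\mathbf a y^{11}$ & & 254\\
$E_{20}$ & $x^3+y^{11}+\mathbf a xy^8$ & & 255\\
\hline
\end{tabular}
\medskip
\caption{Bimodal real triple points}\label{t1}
\end{table}

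\begin{theorem}\label{main}
For every bimodal real triple point, the number of local components of the complement of the discriminant is given by the last column of Table \ref{t1}.
\end{theorem}

In particular, this number is not constant along the real $\mu$-constant strata of $J_{3,0}$ and $E_{18}$.

\begin{remark}
For simple singularities the components were described algebraically by E.~Looijenga \cite{Lo} and counted by V.~Vassiliev \cite{V1}. Vassiliev then counted them for the parabolic singularities \cite{V2,V3} and gave conjecturally complete lists for $X_{10}$ \cite{V4}. All these classes have modality at most 1. That a complex versal deformation can change its topology along the $\mu$-constant stratum was discovered by F.~Pham \cite{Ph} for $J_{3,0}$.
\end{remark}

Theorem \ref{main} is deduced from the next one. The diagrams in it are systems of disjoint arcs in a half-disc, defined in \S\ref{diag}.

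\begin{theorem}\label{class}
For a real triple point of any modality, the local components of the complement of the discriminant correspond bijectively to the equivalence classes of admissible diagrams, except for one additional component which exists if $f$ has three real branches.
\end{theorem}

Theorem \ref{class} is proved in \S\S\ref{cover}--\ref{real}. In \S\ref{tri} the diagrams are related to triangulations of polygons, and in \S\S\ref{E}--\ref{rest} they are counted. No computer is used. We do not obtain explicit numbers in modality greater than 2, nor for the other bimodal classes.

\begin{remark}
The encoding of real trigonal curves by graphs through Riemann's existence theorem is due to S.~Orevkov \cite{Or}. It was developed in \cite{DIK}, and for maximally inflected curves the graphs were reduced to \emph{skeletons} in \cite{DIZ,Z}. Our diagrams are relatives of these skeletons, adapted to the local problem. The dissections of polygons appearing in \S\ref{tri} are the $3d$-dissections of V.~Ovsienko \cite{Ov}.
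\end{remark}

\section{Branched coverings}\label{cover}

After a change of coordinates and multiplication by a unit, $f=x^3-3p_0(y)x+2q_0(y)$. By finite determinacy we may assume that $p_0,q_0$ are analytic and $q_0^2/p_0^3$ is not constant. The functions $x^3-3px+2q$, with $p,q$ real holomorphic and close to $p_0,q_0$, form a deformation which is versal for the zero set ($V$-versal, see \cite[\S8]{AVGZ}), so we can count the components in it. Put
$$\phi=q^2/p^3 .$$
A pair $(p,q)$ lies in $\Sigma$ if and only if at some real point either $p\ne0$, $\phi=1$, $\phi'=0$, or $p=q=q'=0$.

We use Riemann's existence theorem in the following form. An orientation preserving branched covering $S^2\to\CP$ which takes a reflection to the complex conjugation is a real rational function in a suitable coordinate, unique up to a real M\"obius map. Two such coverings, isomorphic outside small discs around the critical values of one of them, give close functions.

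Let $m$ be the order of $p_0$. Let $\phi_0\in\RP$ and $\nu$ be the value and the local degree of $q_0^2/p_0^3$ at $0$. Let $S\subset\RP\setminus\{\phi_0\}$ be the smallest segment containing $\{0,1,\infty\}\setminus\{\phi_0\}$, and let $\chi$ be a real conformal map of $\CP\setminus S$ onto the unit disc $\D$ with $\chi(\phi_0)=0$. Changing $y$ and rescaling $x$, we achieve $p_0=\pm y^m$ and $\chi(q_0^2/p_0^3)=\pm y^\nu$.

\begin{definition}
The space $\U$ consists of the pairs of real holomorphic functions $(p,q)$ on $\D$ with the following properties. The function $p$ is a polynomial with leading term $p_0$ and all roots in $\D$. On some annulus adjacent to $\partial\D$ and free of roots of $pq$ (the \emph{collar}), $\chi\circ\phi$ is an unramified $\nu$-fold covering of an annulus $\{\varepsilon<|\chi|<1\}$. The signs of $q$ and $\chi\circ\phi$ near $y=1$ are the same as for $f$.
\end{definition}

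\begin{proposition}\label{loc}
The local components of the complement of $\Sigma$ correspond bijectively to the components of $\U\setminus\Sigma$.
\end{proposition}

\begin{proof}
Restrict a small perturbation of $f$ to the disc bounded by a curve $|\chi\circ\phi|=\mathrm{const}$, attach the standard collar and uniformize. We get an element of $\U$ with small $\varepsilon$, differing from the perturbation by a change of coordinates close to the identity.

Conversely, normalize the elements of $\U$ by real automorphisms of $\D$ so that the roots of $p$ sum to zero. The function $(\pm\chi\circ\phi)^{1/\nu}$ maps the collar conformally onto a round annulus. If $\varepsilon\to0$, the modulus of the collar tends to infinity, so this function tends to $y$ and the roots of $p$ tend to $0$. Hence $(p,q)\to(p_0,q_0)$.

Given a path in $\U\setminus\Sigma$, choose a common $\varepsilon$ for it. Let $h_t$, $0<t\le1$, be diffeomorphisms of $\CP$, with $h_1=\mathrm{id}$, which are the identity near $S$, are radial in the coordinate $\chi$, and equal $\chi\mapsto t\chi$ for $|\chi|\le\varepsilon$. Uniformize $h_t\circ\phi$, carrying along the roots of $p$ and $q$ with their multiplicities. The result avoids $\Sigma$. It is continuous in all parameters, since normalized solutions of the Beltrami equation depend continuously on the coefficient \cite{AB}. This homotopy replaces $\varepsilon$ by $t\varepsilon$ and never shrinks a collar. So it brings the path close to $f$, while points which were close to $f$ stay close.
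\end{proof}

\section{Diagrams of non-discriminant perturbations}\label{diag}

\subsection{Frames}
The upper half of $\D$ is bounded by a \emph{diameter} and a \emph{semicircle}. Mark each end of the diameter with the sign of $p_0$, and call it \emph{hyperbolic} if $p_0^3>q_0^2$ near it. Along the semicircle $\phi$ runs $\nu$ times over $S$, back and forth. We record this motion by integer \emph{weights} and \emph{letters} placed on the semicircle:
\begin{itemize}
\item weight $1$ for each passage along $[0,1]$;
\item weight $-2$ for each turn at $\infty$, and $-1$ for any other visit to $\infty$;
\item if $S\not\supset[0,1]$, a letter $O$ for each turn at $1$ and a letter $W$ for each turn at $0$.
\end{itemize}
At a hyperbolic end we make one of two choices. If $\phi=1$ there, we put either a letter $O$ or weight $2$. If $\phi=0$, we put weight $1$, followed or not by a letter $W$. This gives one, two or four \emph{frames}; frames coming from different choices are regarded as different. With $\bar O=(-1,O,-1)$ and $\bar W=(-1,W,-1)$, they are as follows.
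\begin{itemize}
\item[(i)] If $\phi_0=\infty$, the frame is the single weight $(\nu)$. For other $\phi_0\notin[0,1]$ it is $(0)$.
\item[(ii)] If $\phi_0=0$, it is $\bar O^L$ with weight $1$ appended at each hyperbolic end. Here $2L=\nu+\sum\pm1$, with one arbitrary sign for each hyperbolic end.
\item[(iii)] If $\phi_0=1$, it is $\bar W^L$, with $L$ as in (ii) and weight $2$ appended at those hyperbolic ends where the sign $+$ was chosen.
\item[(iv)] If $0<\phi_0<1$, it is a chain of $\nu+1$ alternating letters separated by weights $-1$, with weight $1$ outside an extreme $W$. An extreme $W$ may be deleted, and an extreme $O$ may be replaced by weight $2$.
\end{itemize}

\subsection{Diagrams and moves}

\begin{definition}
A \emph{diagram} consists of a frame, a \emph{word} in letters $O,W$ placed on the diameter, and disjoint simple arcs in the half-disc, considered up to isotopy. Each letter of the word or the frame is an end of exactly one arc. All other ends are interior points and are called \emph{free}. No arc joins two letters $W$.
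\end{definition}

An arc joining two letters is a \emph{chord}, and an arc with two free ends is a \emph{dot}. A letter joined to a free end is \emph{free}. The \emph{faces} are the components of the complement of the arcs. For a face $F$ put
$$d(F)=2\,\#\{\text{free ends in }F\}+\#\{\text{corners of $F$ at letters }O\}+\sum\{\text{weights on }\partial F\},$$
where every letter has two corners. Mark the letters $O$ of the word with $+$ and its non-free letters $W$ with $-$. Together with the ends of the diameter they cut it into intervals. Let $\rho(F)$ be the number of intervals on $\partial F$ whose ends have opposite signs. As we walk around $F$, the sign changes along these intervals, along chords $OW$, and at odd weights. Hence
\begin{equation}\label{par}
d(F)\equiv\rho(F)\pmod 2 .
\end{equation}

\begin{definition}
A diagram is \emph{admissible} if $\sum_F d(F)=3m$ and, for every face, $d(F)/3$ is an integer not less than $\rho(F)$. We say that $F$ contains $d(F)/3$ \emph{roots}.
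\end{definition}

A \emph{singular diagram} has one of the following two singularities, whose letters are regarded as non-free.
\begin{itemize}
\item Two arcs are replaced by a cross. At least two of its four ends are letters, and no two neighbouring ends are both $W$. The two smoothings of the cross differ by a \emph{surgery}.
\item Two arcs have a common end $W$ on the diameter. It can be separated into two letters $W$ or lifted off the diameter. Passing from the first resolution to the second is a \emph{merge}.
\end{itemize}
A \emph{move} is a passage between the two resolutions of an admissible singular diagram. These resolutions are admissible too. Diagrams connected by moves are \emph{equivalent}.

\subsection{The diagram of a perturbation}
If $f$ has three real branches, there are perturbations with $p^3>q^2$ on the whole diameter, and this property is constant on components. They form one component: add to $p$ a small constant $\delta>0$, with $\delta^{3/2}$ much larger than the perturbation, and then move linearly to $(p_0+\delta,q_0)$. We exclude this component from now on.

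Let $\Gamma=\phi^{-1}[0,1]$ in the closed half-disc. Locally $\phi=w^2$, where $w=q/p^{3/2}$. Call a pair \emph{generic} if $p$ and $q$ have no common roots, and all critical points of $w$ on $\Gamma\cap\D$ are real, non-degenerate, and satisfy $p>0$. Then $\Gamma$ meets the open diameter in several \emph{segments} and in the roots of $q$ with $p<0$. The latter get letters $W$.

Orient each segment $[a,b]$ from left to right, or towards the hyperbolic end if it reaches one, and choose the sign of $w$ so that $w(a)=1$. Let $y_1,\dots,y_k$ be the successive critical points on it. One edge of $\Gamma$ rises from each of them. Erase the pieces of the segment where $w$ decreases, and lift the pieces $[y_1,y_2],[y_3,y_4],\dots$ off the diameter. If $k$ is odd, the last piece $[y_k,b]$ stays attached at $b$, which gets the letter $O$ if $w(b)=1$ and $W$ if $w(b)=0$. An inner segment with even $k$ (a \emph{zigzag}) is replaced by a free letter $W$. At a hyperbolic end the parity of $k$ selects the frame.

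Along the resulting curves $w$ is strictly monotone. So none of them is closed or joins two letters $W$, and we get a diagram. The letters $O$ of its word correspond to the ovals of the real curve.

\begin{proposition}\label{inv}
This diagram is admissible, and its equivalence class is constant on each component of $\U\setminus\Sigma$.
\end{proposition}

\begin{proof}
Double a component of the complement of $\Gamma$ along the boundary of the half-disc. The double is mapped properly to $\CP\setminus[0,1]$, with degree equal to the $|d\phi|$-length of the adjacent sides of $\Gamma$. The length of an arc equals the number of its ends other than $W$. On a segment, the decreasing pieces are longer in total than the increasing ones by $1-w(b)$; this is accounted for by the free end of a zigzag or by a weight of the frame. The poles of $\phi$ on the semicircle are accounted for by the negative weights. Counting poles, we find that $d(F)/3$ is the number of roots of $p$ in the union of $F$ and its mirror image. The marks $\pm$ are signs of $p$, so $d(F)/3\ge\rho(F)$.

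The jets of $p$ and $q$ at different points can be perturbed independently. So a generic path in $\U\setminus\Sigma$ meets only the following walls, one at a time.

(a) A non-real simple critical point of $w$ crosses $\Gamma$. This is a surgery.

(b) Two critical points are born on a segment: locally $w=\mathrm{const}\pm(y^3-ty)$. On a decreasing piece the diagram does not change. On an increasing piece a surgery reconnects this piece with the approaching branch of $\Gamma$.

(c) Two real roots of $q$ with $p<0$ collide. This is a merge.

(d) Simple real roots of $p$ and $q$ pass through one another. A short zigzag turns into a short arc ending at $W$, and the diagram does not change.

A surgery of an arc with itself, or one involving fewer than two letters, does not change the diagram either. In the other cases the same count of roots, made on the wall, shows that the singular diagram is admissible.
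\end{proof}

\section{Realization}\label{real}

\subsection{Zipping}
Let $y_1$ be a boundary point where $\phi$ has a local extremum along the boundary. Gluing together nearby boundary points with equal values on the two sides of $y_1$ gives again a branched covering of a half-disc. We call this \emph{zipping}.

If a segment has $k\ge2$ critical points, zip it at $y_1$ up to the level $w(y_2)$ and then cross the wall (b). This decreases $k$ by 2. So every component contains a \emph{simple} pair: a generic one with $k\le1$ on all segments.

Let $\U'$ be the larger space of coverings in which $\phi$ may have extrema on the arcs of the semicircle lying over $(1,+\infty)$ or $(-\infty,0)$. Its elements can be retracted to $\U$ without changing the diagram. Namely, on each such arc glue $z$ to $z'$ whenever $\phi(z)=\phi(z')=\max_{[z,z']}\phi$. This folds several subarcs into trees and makes $\phi$ monotone on the rest. The operation is continuous, because for close coverings the gluings agree outside small discs around the critical values. It may leave points of type $z^{2j+1}$ on the arc. They are removed by a small perturbation, and the perturbations without real critical points form a convex set in the unfolding of $z^{2j+1}$. It therefore suffices to construct coverings and paths in $\U'$.

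\subsection{Filling the faces}

\begin{proposition}\label{fill}
Every admissible diagram is realized by a simple pair, and all simple pairs with this diagram lie in one component. Every admissible singular diagram is realized by a point of a wall {\rm(a)} or {\rm(c)} separating simple pairs.
\end{proposition}

\begin{proof}
For a simple pair, the germ of $\phi$ along $\Gamma$ is determined topologically by the diagram and two further data. The first is the choice of those free letters $W$ of the word which are zigzags. The second is the collection of critical values on the segments. These values are restricted only by the monotonicity of $w$ along the edges, so they range over a convex set. A singular diagram defines such a germ too. For a cross we take a critical value of $w$ in $(0,1)$ and let $w$ increase along two opposite legs not ending at $W$.

Fix an orientation preserving homeomorphism $\eta:\CP\setminus[0,1]\to\C$ which commutes with conjugation, sends $\infty$ to $0$, and is positive on $(1,+\infty)$. Double a face $F$ and contract the boundary components of the double to points $z_i$. By Riemann's theorem, $\eta\circ\phi$ becomes a real rational function
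$$R(z)=P(z)^3\,\frac{\prod (z-\zeta_l)^{a_l}}{\prod (z-z_i)^{d_i}} .$$
Here the real points $\zeta_l$ correspond to the negative weights $-a_l$, the orders $d_i$ are prescribed by the germ, and $P$ is a binary form of degree $d(F)/3$. The non-real $z_i$ correspond to dots. The real points $z_i,\zeta_l$ have a prescribed cyclic order. The form $P$ does not vanish at any $z_i$, and has prescribed signs at the real $z_i$ and on the closed arcs coming from the semicircle.

Conversely, any such functions $R$, one for each face, can be glued to the germ, and this can be done continuously in families. At a real $z_i$ the gluing is fixed by the real structure. At a non-real one, the two possible gluings differ by the symmetry of the dot. The result is an element of $\U'$, since off the semicircle its zeros have even orders and its poles have orders divisible by 3.

Now drop the sign conditions at the free letters $W$ of the word. For any position of the points $z_i,\zeta_l$, the remaining sign conditions define a convex set of forms $P$. It is non-empty: put one root in each of the $\rho(F)$ intervals with opposite signs, and the other roots, whose number is even by \eqref{par}, in conjugate pairs. The sign of a generic $P$ at a free letter $W$ then decides whether this letter is a zigzag. This proves both existence statements.

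The space of positions of the points is connected, and vanishing of $P$ at a non-real $z_i$ has codimension 2. So simple pairs with the same diagram and the same zigzags lie in one component. If the zigzags differ, join the two forms $P$ by a generic path in the convex set. When $P$ has a simple root at the point $z_i$ of a free letter $W$, the function $R$ has a simple zero there, as $d_i=2$. Gluing nothing at this point, we obtain a pair on a wall (d). Its two sides realize the two variants of this letter.
\end{proof}

Propositions \ref{loc}, \ref{inv} and \ref{fill} prove Theorem \ref{class}.

\section{Reduction to triangulations}\label{tri}

\subsection{Simplifying a diagram}
Let $n$ be the number of ends of arcs other than $W$. For a frame $(\nu)$ we have $3m=2n+\nu$. Let $\ell$ and $J$ be the numbers of letters $O$ and $W$ in the word. A \emph{gap} is a boundary arc between neighbouring letters, and its \emph{weight} is its contribution to $d$, including the corners at its ends.

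\begin{lemma}\label{moves}
The following operations on an admissible diagram are moves.

{\rm(a)} Replacing a dot and a chord bounding its face by two arcs with one free end each.

{\rm(b)} Merging two neighbouring letters $W$ of the word, unless both are free and lie in an interval with positive ends in a face with $d=3\rho$.

{\rm(c)} Shifting an end of a chord to a free letter $O$ across a gap of weight $1$ containing a sign change.

{\rm(d)} Joining by a surgery the two letters of a gap of weight $0$ without a sign change, provided that neither these letters nor the other ends of their two arcs are both $W$.
\end{lemma}

\begin{proof}
The singular diagram has a new face with $(d,\rho)=(3,1)$ in (c), and one with $(d,\rho)=(0,0)$ in (d). The old faces keep their values of $d-3\rho$, with one exception. In (b), $\rho$ grows by 2 if two free letters lie between positive ends; by \eqref{par} this is harmless when $d>3\rho$.
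\end{proof}

After (d) we say that the two letters are \emph{split off}: their chord can be replaced by a weight, leaving a diagram with a shorter frame.

Consider a chord with both ends in the word, and let $u$ be the number of ends other than $W$ on and under it. A chord $OO$ covers $(2u-2)/3$ roots, so $u\ge4$, and the number of roots is even and at least 2. A chord $OW$ covers $(2u-1)/3$ roots. If $u=2$, it covers a single free $W$, which can be merged with its end. Otherwise $u\ge5$ and it covers at least 3 roots.

A word is \emph{reduced} if it has no two neighbouring letters $W$.

\begin{lemma}\label{red}
Let the frame be of type {\rm(i)} or {\rm(iii)}, and let $m\le7$ or $n\le11$. Then the word of any admissible diagram can be made reduced by moves {\rm(b)}.
\end{lemma}

\begin{proof}
Suppose that no move (b) is possible, but two free letters $W$ lie in an interval with positive ends in a face with $d=3\rho$. This face meets the diameter in a chain of intervals connected by chords. Let $k$ of these chords be $OW$, and let $x$ of the two extreme ends of the chain be positive. Counting negative ends gives $\rho\le k+2-x$.

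There are at least $\rho+2-x$ non-extreme positive ends, and each is a corner at a letter $O$. The frame, together with the arcs starting on it, makes a non-negative contribution to $d$. Hence $3\rho\ge4+\rho+2-x$, and so $2k\ge2+x$.

If $k\ge2$, then $m\ge2+2\cdot3$ and $n\ge2+2\cdot5$. If $k=1$, all the inequalities are equalities. Then $\rho=3$ and the chain also has two chords $OO$, so $m\ge10$ and $n\ge15$. Both cases contradict the hypothesis.
\end{proof}

Let $h$ be the number of chords minus the number of dots. For frames (i) (where $L=0$) and (iii), counting ends gives
\begin{equation}\label{h}
2h=2\ell+J+L-n .
\end{equation}
By Lemma \ref{moves}(a), all diagrams with a given word and $h\le0$ are equivalent to the one without chords, which is admissible. If $h>0$, all dots can be removed.

\subsection{Invariants}
To \emph{cancel} a gap of weight 0, join the two arcs at its ends, lift them off the boundary, and leave weight 1 in place of each removed letter $O$. Closed curves are erased. The result is a \emph{formal} diagram: it may have chords $WW$ and violate the inequalities, but all $d(F)$ are divisible by 3.

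Cancellations commute with surgeries, and the two cancellations in $WWW$ differ by a surgery. So the reduced word, obtained by cancelling all pairs $WW$, is an invariant of the equivalence class. Moreover, if we cancel these pairs, and then further gaps by a rule depending only on the reduced word, equivalent diagrams give formal diagrams connected by surgeries. The only additional effect comes from erased closed curves: the dots inside them, whose number is divisible by 3, may pass through an arc.

Call the gaps of weight $2\bmod 3$ \emph{edges}, and the maximal groups of letters separated by gaps of weight $1\bmod3$ \emph{vertices}. Let a face have only gaps of these two kinds, $s$ sides (chords and edges) and $c$ dots. Its number of gaps is the number of its chords and free letters, so
\begin{equation}\label{sides}
d\equiv s+c\pmod 3 .
\end{equation}

\begin{lemma}\label{rigid}
Suppose that the vertices form a polygon with at least three edges, and that $s+c=3$ for all faces of all formal diagrams on it. Then the diagonals of the polygon joined by chords form a triangulation, which is not changed by surgeries.
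\end{lemma}

\begin{proof}
Each cell cut out by these diagonals contains a face with at least as many sides, so it is a triangle. No face has three dots. A surgery of two chords would unite two faces into one with $s+c=6$. In any other surgery the old and new chords do not cross, so the two triangulations coincide.
\end{proof}

\subsection{Placements}
A \emph{placement} of a triangulation is a diagram without dots whose chords are its diagonals. Consider a face with a reduced word as in \eqref{sides}, which either does not touch the frame or touches a frame (iii). Then
\begin{equation}\label{tok}
d-3\rho=6t+4c-2s ,
\end{equation}
where $t$ counts its edges of weight 2 and its free letters $W$ of the word. Indeed, mark these free letters with $-$ for a moment. A gap inside a vertex then contributes $-2$ to $d-3\rho$, an edge of weight 2 contributes $2$, an edge between $W$ and $\bar W$ contributes $-4$, and a free end contributes 2. Removing each temporary mark adds 6.

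Thus a triangle without dots is admissible if and only if $t\ge1$. The same count shows that two admissible placements differing by a \emph{shift} of one end of a chord within its vertex are related by a move: the only new face of the singular diagram lies between the two positions of this end and has $d-3\rho=6t\ge0$.

A reduced word with $\ell>0$ is a path with vertices $v_0,\dots,v_N$. Each vertex has one letter $O$ to begin with; $a\in\{0,1,2\}$ of the two ends of the path carry an additional \emph{extreme} letter $W$; and each of the $\gamma=J-a$ \emph{inner} letters $W$ adds two letters to some vertex. When $a=1$ we fix the end carrying $W$.

A \emph{pocket} is a chord together with a triangulation of the polygon under it. An edge is a \emph{trivial} pocket. We only consider pockets having a placement in which all their triangles are admissible.

\begin{proposition}\label{pock}
The numbers $\Pi(\gamma,a)$ of pairs (word, non-trivial pocket over the whole path) are
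$$\Pi(0,a)=1+a,\quad \Pi(1,a)=7+6a,\quad \Pi(2,0)=36,\quad \Pi(2,1)=69 .$$
In these cases any placement of a pocket can be brought to a standard one by shifts which keep its triangles admissible, and which change the face above the pocket only by adding free letters to it.
\end{proposition}

\begin{proof}
Call a pocket a \emph{strip} if each of its triangles has an edge; these triangles are always admissible. Every chord of a strip is the innermost one at one of its two vertices, and the innermost letter of that vertex is $O$. Treat the chords from the bottom up: first shift this end to that letter, then shift the other end inwards as far as possible. No chord $WW$ appears, and we reach a standard placement. It exists whenever each vertex has at least as many letters as chords.

Going down a strip, we make $N-2$ steps, each moving the left or the right end of the chord. A maximal run of $j$ equal steps gives $j+1$ chords at one vertex, and so requires $\lceil j/2\rceil$ inner letters $W$. The first run requires only $\lfloor j/2\rfloor$ if its vertex has an extreme $W$. If the total requirement is $g$, the strip fits $\binom{N+\gamma-g}{N}$ words. The strips with $g\le2$ are as follows.
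$$
\begin{array}{c|l|l|l}
 & g=0 & g=1 & g=2\\ \hline
a=0 & N=2 & N=3,3,4,4 & 12\text{ strips}\\
a=1 & N=2,3 & N=3,4,4,4,5,5 & 18\text{ strips}\\
a=2 & N=2,3,3 & 8\text{ strips} & \text{not needed}
\end{array}
$$
Here each strip with $g=1$ yields three with $g=2$, by lengthening the last run by 2 or adding a run of length 1 or 2. The totals are $1+a$, $7+6a$, $6+18+12=36$ and $16+31+18=65$.

A triangle of three chords needs three vertices with more than one letter, so $\gamma+a\ge3$. If $(\gamma,a)=(1,2)$, the top chord would be $WW$. Let $(\gamma,a)=(2,1)$ and $v_0=WO$. Then the triangle is $v_0v_iv_N$ with $v_i=v_N=OWO$. By \eqref{tok} it needs a free $W$, so at most one of $v_i,v_N$ carries a third chord. This chord goes from $v_i$ to the left or to the right, or from $v_N$. We get four more pockets. The standard placement puts the chords at the letters $O$ in each vertex $OWO$ with two chords. It has no chord $WW$ and is reached by Lemma \ref{moves}(c).
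\end{proof}

\begin{proposition}\label{root}
Close a path with $N\ge1$ to a polygon by two edges and a new vertex (the \emph{apex}) with $L\ge1$ letters. Count the pairs (word, triangulation) with enough letters at each vertex and with pockets as above. For $\gamma=0$ their number is
$$T_0(L,a)=L+2+a .$$
For $\gamma=1$ there are $2^a$ \emph{double} pairs, having two non-trivial pockets, and the number of the others is
$$T_1(L,a)=\binom{L+3}{2}+(4+a)L+6+6a .$$
\end{proposition}

\begin{proof}
The diagonals from the apex cut the path into $j\le L+1$ pockets. If all are trivial, we get $L+1$ pairs for $\gamma=0$ and $\sum_j(j+1)=\binom{L+3}2-1$ pairs for $\gamma=1$. A non-trivial pocket with $j=1$ gives $\Pi(\gamma,a)$ pairs.

Let $j\ge2$. An end of a non-trivial pocket which is joined to the apex must be the vertex $OWO$. So $\gamma=1$, and the other end is $v_0$ or $v_N$. The pocket is a triangle, or a quadrangle whose diagonal starts at the vertex $OWO$ or at a vertex with an extreme $W$. One such pocket can be chosen in $4+a$ ways for each $j$. Two of them require $j=2$ and one chord from each at the vertex $OWO$, which leaves $2^a$ possibilities.
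\end{proof}

\section{Frames without letters: the cases $E_{18}$ and $E_{20}$}\label{E}

\begin{proposition}\label{free}
For a frame $(\nu)$, $\nu\ge0$, and $n=8,9,10,11$, the numbers of classes are $48$, $66$, $128$, $255$, with two exceptions. For $n=10$, $\nu=1$ there are $127$ classes. For $n=9$, $\nu=0$ and negative ends there are $64$. Different classes remain different under the operations on formal diagrams.
\end{proposition}

\begin{proof}
By Lemma \ref{red} we may use reduced words. Each word with $h\le0$ gives one class. By \eqref{h} their number is $\sum\binom{\ell+1}{J}$ over $J\equiv n\pmod 2$, $2\ell+J\le n$.

Let $h>0$ and put $r=N-h$. Since $N=\ell-1-\gamma$, we have $n=2r+2+3\gamma+a$. Call the face touching the frame \emph{outer}. Counting sides gives
$$r=(s+c)_{\rm outer}+\sum_{\text{other faces}}(s+c-3).$$
So $1\le r\le4$, and $r=1$ or $\gamma\le1$.

\smallskip
\emph{The outer face.} It has $d>0$ and $\rho\le3$, so by \eqref{par} it can fail to be admissible only if $d=\rho=3$. In this case one of its chords ends at an inner $W$, the neighbouring $O$ is an end of a second chord, and there are no other sides or free ends. Thus $r=2$. Either $\nu=1$ and the second chord is $OW$, or $\nu=0$ and it is $OO$.

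The shifts of Proposition \ref{pock} never create such a face. It survives in a standard placement only if the vertices containing the ends $W$ of these chords have no free letters. For $\nu=1$ this leaves the words $O^4WO^4W$ and $WO^4WO^4$, each with two quadrangular pockets. The ends of the diameter have opposite signs, so exactly one of the two has $\rho=3$. For $\nu=0$ it leaves $O^4WO^3$ and $O^3WO^4$, each with a quadrangle and a triangle. Both have $\rho=3$ if the ends are negative, and neither does otherwise. These are the two exceptions.

\smallskip
\emph{The case $r\le3$.} By \eqref{sides}, $s+c=r$ for the outer face and $s+c=3$ for the others. Close the path by $3-r$ new edges; for $r=3$ this means identifying $v_0$ with $v_N$. By Lemma \ref{rigid} the triangulation of the resulting polygon is an invariant.

All its admissible placements are equivalent. For $r\le2$ this follows from Proposition \ref{pock}. For $r=3$ we must also move ends of chords between $v_0$ and $v_N$. This creates no chord $WW$, since $\gamma=0$ or $J=1$. The new face of the singular diagram is the outer one and has a free end, so it is admissible.

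For $r=1$ the number of classes is $\Pi(\gamma,a)$. For $r=2,3$ apply Proposition \ref{root} with apex $v_N$, including the words with an inner $W$ in the apex, and subtract the triangles, which have $h=0$. This gives $2+a$ classes for $(r,\gamma)=(2,0)$, $3+a$ for $(r,\gamma)=(3,0)$, and the following numbers for the other triples $(r,\gamma,a)$:
\begin{align*}
(2,1,0):&\quad T_1(1,0)+1+T_0(3,0)-3=19,\\
(2,1,1):&\quad T_1(1,1)+2+T_0(3,1)-3=28,\\
(2,1,2):&\quad T_1(2,1)+2+T_0(4,1)-3=38,\\
(3,1,0):&\quad T_1(2,0)+1+2T_0(4,0)-4=33.
\end{align*}

\emph{The case $r=4$.} Here $\gamma=0$ and $a\le1$; let $v_0=WO$ if $a=1$. Every face has $d>0$ and $\rho\le2$, so admissibility reduces to divisibility, also for singular diagrams. A diagram without dots has either four pockets, or a chord $v_0v_N$ with one hexagon and several triangles under it. Chords can share only the vertex $v_0$. Write $ij$ for a chord $v_iv_j$. For $a=0$ the complete list is
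\begin{align*}
h=1:&\quad 24\sim02\sim05\sim35\sim13;\\
h=2:&\quad \{06,24\}\sim\{02,46\}\ (*),\\
&\quad \{02,35\}\sim\{06,35\}\sim\{06,13\}\sim\{13,46\};\\
h=3:&\quad \{07,13,46\},
\end{align*}
where $\sim$ is a surgery. For $a=1$ the list with $h=1$ is the same. With $h=2$ three new diagrams join everything into one class:
$$\{02,46\}\sim\{02,06\}\sim\{02,03\}\sim\{02,35\},\qquad\{02,06\}\sim\{05,06\}.$$
With $h=4$ there is only $\{07,08,13,46\}$, and with $h=3$ the list is
\begin{gather*}
\{06,07,24\}\sim\{02,07,46\}\sim\{02,03,46\}\ (*),\\
\{02,03,57\}\sim\{02,07,35\}\sim\{06,07,35\}\sim\{06,07,13\}\sim\{07,13,46\}.
\end{gather*}
In the chains $(*)$ no chord can be added. Indeed, two free letters share a face only as opposite vertices of a hexagon, and joining them contradicts \eqref{sides}. Any other surgery changes the number of ends of chords at odd vertices by at most 1, whereas this number differs by 2 between a chain $(*)$ and the other chain with the same $h$. So there are 4 classes for $a=0$ and 5 for $a=1$.

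\smallskip
Adding up, with the cases $a=1$ counted twice, we obtain
$$
\begin{array}{c|c|c|c|c|c|c}
n & h\le0 & r=1 & r=2 & r=3 & r=4 & \text{total}\\ \hline
8 & 15 & 26 & 4 & 3 & & 48\\
9 & 20 & 19 & 19 & 8 & & 66\\
10 & 27 & 36 & 56 & 5 & 4 & 128\\
11 & 36 & 138 & 38 & 33 & 10 & 255
\end{array}
$$
before the exceptions are subtracted.
\end{proof}

This proves Theorem \ref{main} for $E_{20}$, for $E_{18}$ (where $\nu=1$ exactly if $a_0\ne0$), and for the first two lines of Table \ref{t1}.

We shall need one more number. Among the 66 classes with frame $(0)$ and positive ends, those whose reduced word ends with $W$ are 9 with $h\le0$, 19 with $r=1$ and 4 with $r=3$. So there are $32$ of them, and $34$ classes end with $O$.

\section{The case of $J_{3,i}$, $i>0$}\label{J}

Here $m=6$, $\nu=i$, and the frames are of type (iii). Let $b$ be the number of appended weights 2. Denote the numbers of classes with $b=0,1,2$ by $A_L,B_L,C_L$. Let $A'_L$ count the classes with $b=0$ whose reduced word ends with $W$. By \S\ref{E},
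$$A_0=66,\qquad A'_0=32,\qquad B_0=48 .$$
Let $L\ge1$, and make the word reduced by Lemma \ref{red}. Call an end of the diameter \emph{plain} if it has no appended weight. A letter $O$ next to a plain end can be split off together with the nearest $\bar W$, by Lemma \ref{moves}(a),(d). So the classes with such a word come from those for $L-1$. They are distinct, since by induction they are separated by formal invariants after this pair is cancelled.

\begin{proposition}\label{K}
The number of classes whose reduced word has no letter $O$ next to a plain end is
$$K(L)=\binom{L+3}{2}+6L+20$$
for $b=0$, and $K(L)+1$ for $b=1,2$. They are separated by formal invariants.
\end{proposition}

\begin{proof}
We have $n=9+L-b$, so $h=\ell+(J+b-9)/2$ and $J+b$ is odd. If $J+b=1$, the word is $W$ (for $b=0$) or empty (for $b=1$), and gives one class.

Otherwise the boundary is a polygon with $V=\ell-J+3-b$ edges, all letters of the frame lying in one vertex, the apex. Counting sides gives
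$$\sum_F(s+c-3)=V-3-h=\tfrac32(3-J-b).$$
If $J+b\ge5$, then by \eqref{sides} there is a single face, with $s=c=0$. This means $b=2$ and the word $WOWOW$. So for each $b$ there is exactly one class with $J+b\ne3$.

Let $J+b=3$. Then $V=\ell$, $h=\ell-3$, and there are $\ell-1+b$ words for each $\ell\ge1-b$. Those with $\ell\le2$ give $\binom{b+2}2$ classes. For $\ell\ge3$, Lemma \ref{rigid} applies. The path complementary to the apex has $a=2-b$. The one remaining letter $W$ is either an inner letter of this path, or lies in the apex, in one of $b$ positions, and adds two letters to it.

We now go through the triangulations of Proposition \ref{root}. The double ones would have a chord from the middle of $OWO$ to a letter $\bar W$, so they are excluded. The others have admissible placements. Indeed, by \eqref{tok} only a triangle at the apex above a non-trivial pocket, with no edge of weight 2, needs attention.
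\begin{itemize}
\item If the pocket covers the whole path, then $a=2$. Its top chord has an end $O$, so an extreme $W$ is free.
\item Otherwise the diagonal from the apex ends at the outer $O$ of the vertex $OWO$. In the standard placement either the $W$ of this vertex or the extreme $W$ is free.
\end{itemize}
The ends at the apex can be shifted freely. If the vertex $OWO$ carries only a diagonal from the apex, its end can be shifted from one $O$ to the other. With Proposition \ref{pock}, this shows that each triangulation gives one class. The total is
$$1+\binom{b+2}2+T_1(L,2-b)+b\,T_0(L+2,2-b),$$
which is the stated number.
\end{proof}

Consequently
$$A_L=A_{L-1}+A'_L,\quad A'_L=A'_{L-1}+K(L),\quad B_L=B_{L-1}+K(L)+1,\quad C_L=K(L)+1 .$$
Hence $A_L$ is the polynomial \eqref{A}, and $B_L=A'_L+L+16$. Now sum over the frames. For $i=2k$ and $a_0>0$ no end is hyperbolic, and we get $A(k)$. For $i=2k-1$ one end is hyperbolic, and we get $A_{k-1}+B_k=A(k)+k+16$. For $i=2k$ and $a_0<0$ both are, and with the additional component we get
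$$A_{k-1}+2B_k+C_{k+1}+1=A(k+1)+2k+34 .$$

\section{The case of $E_{19}$ and the remaining forms of $J_{3,0}$}\label{rest}

\subsection{Frames of type (iv)}
This is $J_{3,0}$ with three real branches and $\beta\ne0$. Neighbouring letters of the frame can always be split off, by Lemma \ref{moves}(a),(d). The four frames thus reduce to $(2)$, $(2)$, $(O)$ and $(1,W,1)$.

The frame $(2)$ has 48 classes, and $(1,W,1)=(2,\bar W,2)$ has $C_1=33$. Diagrams with frame $(O)$ are those with frame $(0)$ and positive ends whose last letter is $O$. Only merges and surgeries were used in \S\ref{E}, so they form 34 classes. All these classes are separated by formal invariants after cancellation. With the additional component we get $48+48+34+33+1=164$.

\subsection{Frames of type (ii)}
These are $J_{3,0}$ with $\beta=0$, where $m=6$, and $E_{19}$, where $m=7$. In a given class choose a diagram with the fewest letters $W$, then the fewest chords, then the fewest chords ending at $W$. By Lemma \ref{moves}, it has no dots if it has a chord, and any neighbour in the word of an end $W$ of a chord is an end $O$ of a chord.

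Suppose that two neighbouring letters of the frame are joined to letters $W$. Call the region between these two chords a \emph{sector}. Its top face has $\rho\ge2$ and at least two further chords, since a single one would give $d=2$. Each of them covers at least two roots, so the sector contains at least six.

As $m\le7$, it contains exactly six. Indeed, a further chord $OW$ would cover three roots and increase $\rho$, so both chords are $OO$ and cover two roots each, and $d=6$ by \eqref{par}. By minimality the word inside the sector is $O^3WO^3$, with a chord over each $O^3$.

\smallskip
\emph{Both ends are hyperbolic.} Then $m=6$. A sector is impossible, because there would also be a sign change outside it. So the letters of the frame split off in pairs. Two of the four frames reduce to $(2)$ and two to $(O)$, and as above we get $2\cdot48+2\cdot34+1=165$.

\smallskip
\emph{One end, say the right one, is not hyperbolic.} Its sign is $-$. Let $L\ge1$, and let $X$ be the letter of the frame nearest to this end. We try to join $X$ to a letter $W$ at the end of the word. This pair then splits off, and $L$ decreases by 1.

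If the other end of the arc at $X$ is not $W$, this is done by an inverse merge at the end of the diameter, which only creates a face with $d=\rho=0$. So let $X$ be joined to a letter $W_1$ which is not the last one. If the last letter of the word is $W$, use Lemma \ref{moves}(d). If it is a free $O$, Lemma \ref{moves}(c) makes $X$ free, and the inverse merge applies.

In the remaining case the count made for a sector applies to the region to the right of the chord $W_1X$. It contains six roots and the word $O^3WO^3$. If $L\ge2$, there are no roots left for another sector. So Lemma \ref{moves}(d) joins $X$ to the next letter of the frame, and the inverse merge applies again.

If $L=1$, the region to the left of the chord contains $m-6\le1$ roots. It therefore has no chords, and hence no letters. For $E_{19}$ it then has $d=1$, which is impossible. For $J_{3,0}$ it has $d=0$, and we obtain one admissible \emph{special} diagram.

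Thus every class comes from the frame with $L=0$ or from the special diagram. To separate these classes, replace each $\bar O$ by a letter $W$ at the right end of the word. This preserves all $d(F)$, and Proposition \ref{free} applies to the resulting formal diagrams. The special diagram acquires the word $WO^3WO^3W$ and a triangulation with a triangle of three chords, which was excluded in Proposition \ref{pock}. By Lemma \ref{rigid} its class is new.

For $J_{3,0}$ the frame with $L=0$ is $(0)$ with negative ends, and we get $64+1=65$. For $E_{19}$ there are two frames, each reducing to $(1)$ with $n=10$, and we get $2\cdot127=254$. Theorem \ref{main} is proved. \hfill$\Box$

\begin{remark}
As a check, the same calculation with smaller $m$ returns the formulas of \cite{V1} for $D_\mu$, its numbers $5,10,10$ for $E_6,E_7,E_8$, and the numbers $13$ and $33$ of \cite{V3} for the two real forms of $J_{10}$.
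\end{remark}

\end{document}
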